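\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\RUB}{R_{\mathrm{UB}}}

\begin{document}

\title{A Short Proof of the Equal-Rate Capacity Theorem for the AWGN Multiway Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the additive white Gaussian noise multiway relay channel, $L$ users learn one another's messages through a relay. Ong, Kellett, and Johnson found its equal-rate capacity for a range of powers that covers all equal-power networks with at least three users. Their proof rests on the compute-and-forward theorem for nested lattice codes. We prove their result in full from first principles. The codewords are the successive returns of a random arithmetic progression on a torus to a ball, and the relay decodes sums of return times. One short lemma on this code serves both uplink strategies and the downlink. No existence theorem for good lattices, and no other coding theorem, is used.
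\end{abstract}

\section{Introduction}

We consider the additive white Gaussian noise (AWGN) multiway relay channel (MWRC) with full data exchange: each of $L$ users holds a message, wants all the others, and can hear only a common relay. Our aim is a short and complete proof of the capacity theorem of Ong, Kellett, and Johnson~\cite{okj} for this channel.

\subsection{Main Results}

Let the users have power $P$, the relay power $P_0$, and all noises unit variance. We prove the main theorem of~\cite{okj}: if
\begin{equation}\label{eq:condition}
P_0 \le \max\left\{ \frac{LP-1}{2},\; (1+LP)^{\frac{L-1}{L}}-1 \right\},
\end{equation}
then the equal-rate capacity is $\frac{1}{2(L-1)}\log(1+P_0)$. As in~\cite{okj}, we also deduce
\begin{enumerate}
\item the capacity for every $P$ when $P_0=P$ and $L\ge3$;
\item the capacity up to a bounded gap when $P_0=P$ and $L=2$, and when $P_0=LP$.
\end{enumerate}
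These results belong to~\cite{okj}, and our contribution is the proof. From information theory it takes only Fano's inequality and the basic properties of entropy, including the fact that the Gaussian distribution maximizes it for a given second moment.

The hard part of the theorem is to let the relay decode a sum of two codewords at rate $\frac12\log(\frac12+Q)$, where $Q$ is the power of each sender. We start at a random point of a ball in a torus, and move repeatedly by a random step $\bs g$. The codeword for message $w$ is the position at the $w$-th return to the ball. The return map preserves volume, so this codeword is \emph{exactly} uniform on the ball and \emph{exactly} independent of $\bs g$. The error analysis then comes down to a union bound and the ratio of the volumes of two balls.

\subsection{Related Work}

The proof in~\cite{okj} quotes two coding theorems. One is the complete-decode-forward rate of G\"und\"uz et al.~\cite{gunduz}, whose downlink uses Tuncel's scheme for broadcasting with side information~\cite{tuncel}. The other is the sum-decoding rate above, on which functional-decode-forward is built. That rate is due to Wilson et al.~\cite{wilson}, Nam et al.~\cite{nam}, and Nazer and Gastpar~\cite{nazer}. Its original proofs use the construction of Erez and Zamir~\cite{erezzamir}, which requires a lattice good for covering nested in a lattice good for channel coding.

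Ordentlich and Erez~\cite{ordentlich} gave the simplest lattice route to this rate that we know. They construct nested lattices over a growing prime field, prove goodness for quantization and for coding, and show that mixtures of noise and Voronoi dithers have concentrated norm. Further simplifications for the point-to-point channel were given by Qi et al.~\cite{qi} and Campello et al.~\cite{campello}. Lim et al.~\cite{lim}, following Padakandla and Pradhan~\cite{padakandla}, select typical words from a random linear code instead. The selected words depend on the code, so their proof needs a Markov lemma for linear codes, followed by quantization arguments to reach the Gaussian channel.

Closest to our approach is a second proof by Wilson et al.~\cite{wilson}, which also shapes with a ball and decodes the real sum of the codewords. It combines the Minkowski--Hlawka theorem, Blichfeldt's principle, concentration on a thin shell, and minimum-angle decoding.

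In all these proofs, much of the work goes into meeting the power constraint while keeping the codewords distributed well enough for a union bound. Here the return map does this work (Lemma~\ref{lem:return}). We need no prime field, coarse lattice, covering lemma, typical set, lattice-point count, or expurgation.

Our tools are themselves known. Lemma~\ref{lem:return} is a special case of classical results of Kakutani~\cite{kakutani} and Kac~\cite{kac}, and we include its proof. Green and Wolf~\cite{greenwolf} intersected a random progression on a torus with a spherical shell to construct progression-free sets. Averaging over the step plays the role of Loeliger's averaging over linear codes~\cite{loeliger}, and the scaling at the receiver comes from~\cite{erezzamir}. The downlink uses random binning~\cite{cover75}. Pairwise transmission with rotating roles is the idea of~\cite{okj}; we pair one user with all the others, as in~\cite{islam}. To our knowledge, the use of return times to index a shaped codebook is new.

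\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:upper} gives the converse. Section~\ref{sec:lower} constructs the code and derives two lower bounds from it. Section~\ref{sec:capacity} matches the bounds, and Section~\ref{sec:conclusion} concludes.

\section{Channel Model}\label{sec:model}

The relay is node $0$, and the users are nodes $1,\dots,L$, with $L\ge2$. Node $i$ has input $X_i$ and output $Y_i$, related as follows.
\begin{enumerate}
\item Uplink: $Y_0=X_1+\dots+X_L+N_0$.
\item Downlink: $Y_i=X_0+N_i$ for $i=1,\dots,L$.
\end{enumerate}
The noises are standard Gaussian, and are independent across nodes and time. Logarithms are to base two, vectors are in bold, and $[M]=\{1,\dots,M\}$.

In a code of length $n$ and equal rate $R$, the messages $W_1,\dots,W_L$ are independent and uniform on $[\lceil 2^{nR}\rceil]$. The input $X_i[t]$ at time $t$ is a function of the earlier outputs at node $i$ and, if the node is a user, of $W_i$. The inputs must satisfy $E\|\bs X_i\|^2\le nP$ at the users and $E\|\bs X_0\|^2\le nP_0$ at the relay, where $P,P_0>0$. User $i$ estimates all other messages from $(W_i,\bs Y_i)$, and $P_{\mathrm e}$ is the probability that some estimate is wrong.

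The rate $R$ is \emph{achievable} if there are such codes with $P_{\mathrm e}\to0$ as $n\to\infty$. The \emph{equal-rate capacity} $C$ is the supremum of the achievable rates. This is the unrestricted model of~\cite{okj}, in which the users may exploit feedback.

\section{An Upper Bound to the Equal-Rate Capacity}\label{sec:upper}

Only the standard cut around a single user is needed.

\begin{lemma}\label{lem:upper}
For every AWGN MWRC,
\begin{equation}
C\le \RUB\triangleq\frac{1}{2(L-1)}\log(1+P_0).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The noise $N_1[t]$ is independent of the messages, of $X_0[t]$, and of the earlier outputs of user~1, taken together. Fano's inequality and the chain rule therefore give
\begin{align*}
n(L-1)R(1-P_{\mathrm e})-1
&\le I(W_2,\dots,W_L;\bs Y_1\mid W_1)\\
&\le \sum_{t=1}^n \big(h(Y_1[t])-h(N_1[t])\big)\\
&\le \sum_{t=1}^n \tfrac12\log\big(1+E\,X_0[t]^2\big)\\
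&\le \tfrac n2\log(1+P_0).
\end{align*}
The last two steps use the Gaussian entropy bound and concavity. Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

\section{Lower Bounds to the Equal-Rate Capacity}\label{sec:lower}

\subsection{A Code Built from Return Times}

Let $G=\mathbb R^n/\lambda\mathbb Z^n$ be a torus of side $\lambda>0$, and let $\mu$ be its uniform probability measure.

\begin{lemma}\label{lem:return}
Fix $\bs g\in G$ and a nonempty open set $B\subseteq G$. For $\bs u\in B$, there are infinitely many positive integers $k$ with $\bs u+k\bs g\in B$; list them as $\tau(1)<\tau(2)<\cdots$. If $\bs u$ is uniform on $B$, then for each $w\ge1$,
\begin{equation}
\bs u+\tau(w)\bs g \text{ is uniform on } B,
\qquad E\,\tau(w)\le \frac{w}{\mu(B)}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By the pigeonhole principle, positive multiples of $\bs g$ come arbitrarily close to $\bs 0$. As $B$ is open, each of its points returns to $B$ under steps of $\bs g$, and also under steps of $-\bs g$. The first-return map $F:B\to B$ for $\bs g$ is thus a bijection, whose inverse is the first-return map for $-\bs g$. On the set $B_k$ of points with first return time $k$, the map $F$ is a translation. Hence $F$ preserves $\mu$, and $\bs u+\tau(w)\bs g=F^w(\bs u)$ is uniform on $B$.

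The sets $B_k+j\bs g$, for $0\le j<k$, are pairwise disjoint. Indeed, stepping backwards from a point of $B_k+j\bs g$, one first meets $B$ after exactly $j$ steps, and meets it in $B_k$. So $\sum_k k\mu(B_k)\le1$, which says that $E\,\tau(1)\le1/\mu(B)$. Finally, $\tau(w)$ is the sum of the first return times of the $w$ uniform points $\bs u,F(\bs u),\dots,F^{w-1}(\bs u)$.
\end{IEEEproof}

The next lemma concerns $m$ senders transmitting together. For $m=1$ it is the AWGN channel coding theorem, and for $m=2$ it gives the sum-decoding rate.

\begin{lemma}\label{lem:sum}
Fix an integer $m\ge1$, a power $Q>0$, and a rate
\begin{equation}\label{eq:sumrate}
0<r<\frac12\log\Big(\frac1m+Q\Big).
\end{equation}
For each $n$, put $M=\lceil2^{nr}\rceil$. There is a random code consisting of
\begin{enumerate}
\item injective labelings $\tau_1,\dots,\tau_m:[M]\to\mathbb Z$;
\item encoders $\bs x_1,\dots,\bs x_m:[M]\to\mathbb R^n$, all of whose codewords have squared norm at most $nQ$;
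\item a decoder $\phi:\mathbb R^n\to\mathbb Z$,
\end{enumerate}
with the following property. For any fixed $w_1,\dots,w_m\in[M]$, let $\bs Y=\sum_i\bs x_i(w_i)+\bs N$, where $\bs N$ is independent standard Gaussian noise. Then
\begin{equation}
\Pr\Big\{\phi(\bs Y)\ne\sum_i\tau_i(w_i)\Big\}\le\epsilon_n,
\end{equation}
where $\epsilon_n\to0$ and $\epsilon_n$ does not depend on the messages.
\end{lemma}

\begin{IEEEproof}
Put $\alpha=mQ/(1+mQ)$. Since $Q/\alpha=\frac1m+Q$, condition~\eqref{eq:sumrate} lets us fix $\beta$ with $\alpha<\beta<2^{-2r}Q$. Let $B$ and $D$ be the open balls about the origin with radii $\sqrt{nQ}$ and $\sqrt{n\beta}$. Both embed in the torus $G$ of side $2\sqrt{nQ}$, and
\begin{equation}\label{eq:ratio}
M\,\frac{\mu(D)}{\mu(B)}=M\Big(\frac\beta Q\Big)^{n/2}\longrightarrow0 .
\end{equation}

\emph{Encoding:} Draw $\bs g$ uniformly from $G$ and $\bs u_1,\dots,\bs u_m$ uniformly from $B$, all independently. Let $\tau_i(w)$ be the $w$-th return time of $\bs u_i$ to $B$ under steps of $\bs g$. Let $\bs x_i(w)$ be the point of the ball $B\subset\mathbb R^n$ that represents $\bs u_i+\tau_i(w)\bs g$.

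\emph{Decoding:} Let $\phi(\bs Y)$ be the least integer $k\ge0$ such that
\begin{equation}\label{eq:test}
\bs u_1+\dots+\bs u_m+k\bs g-\alpha\bs Y\in D \quad\text{in } G,
\end{equation}
or $0$ if there is no such $k$.

\emph{Error Analysis:} Write $\bs X_i=\bs x_i(w_i)$ and $T=\sum_i\tau_i(w_i)$. By Lemma~\ref{lem:return}, $E\,T\le mM/\mu(B)$, and for every value of $\bs g$ the $\bs X_i$ are conditionally independent and uniform on $B$. Consequently the real vector
\begin{equation}
\bs Z\triangleq\sum_i\bs X_i-\alpha\bs Y=(1-\alpha)\sum_i\bs X_i-\alpha\bs N
\end{equation}
is independent of $\bs g$, and its law does not depend on the messages.

The test~\eqref{eq:test} reads $\bs Z-(T-k)\bs g\in D$. So, for any real $K>0$, the decoder returns $T$ unless one of the following occurs:
\begin{enumerate}
\item[(a)] $\|\bs Z\|^2\ge n\beta$;
\item[(b)] $T>K$;
\item[(c)] $\bs Z-d\bs g\in D$ in $G$, for some integer $1\le d\le K$.
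\end{enumerate}
Markov's inequality bounds the probability of (b) by $mM/(K\mu(B))$. For each integer $d\ge1$, the point $d\bs g$ is uniform on $G$ and independent of $\bs Z$, so (c) has probability at most $K\mu(D)$. Choose $K$ to make these two bounds equal. Their sum is then $2\sqrt{mM\mu(D)/\mu(B)}$, which tends to zero by~\eqref{eq:ratio}.

For (a), expand $\|\bs Z\|^2$. Each cross term is a constant multiple of $\langle\bs X_i,\bs V\rangle$, where $\bs V$ is $\bs N$ or another $\bs X_j$. By independence and the rotational symmetry of $\bs X_i$,
\[
E\langle\bs X_i,\bs V\rangle^2\le Q\,E\|\bs V\|^2=O(n).
\]
Hence the cross terms divided by $n$ tend to zero in probability. Also $\|\bs X_i\|^2\le nQ$, and $\|\bs N\|^2/n\to1$ in probability. Therefore
\[
\frac{\|\bs Z\|^2}{n}\le(1-\alpha)^2mQ+\alpha^2+o(1)=\alpha+o(1),
\]
with $o(1)\to0$ in probability. As $\beta>\alpha$, the probability of (a) tends to zero.
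\end{IEEEproof}

\subsection{Complete- and Functional-Decode-Forward}

We treat the two strategies together. They differ only in the number $m$ of users that transmit at a time.

\begin{theorem}\label{thm:lower}
For every AWGN MWRC and for $m\in\{1,2\}$,
\begin{equation}\label{eq:lower}
C\ge R^{(m)}\triangleq\min\left\{\frac{\log\big((1+LP)/m\big)}{2(L+1-m)},\;\RUB\right\}.
\end{equation}
\end{theorem}

Here $R^{(1)}$ is the complete-decode-forward rate of~\cite{gunduz}, and $\max\{R^{(2)},0\}$ is the functional-decode-forward rate of \cite[Theorem~1]{okj}.

\begin{IEEEproof}
We may assume $R^{(m)}>0$. Fix $0<R<R^{(m)}$, and take the code of Lemma~\ref{lem:sum} for $m$ senders with
\[
Q=LP/m,\qquad r=(L+1-m)R,
\]
which satisfy~\eqref{eq:sumrate}. A \emph{frame} consists of $S=L(L+1-m)$ blocks of $n$ channel uses. The messages for a frame form an $L\times L$ matrix $(W_{ij})$ with entries in $[M]$, and row $i$ belongs to user $i$. Each user thus sends at least $Lnr=SnR$ bits in a frame.

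\emph{Uplink:} The blocks are indexed by ordered pairs $(i,j)$.
\begin{itemize}
\item If $m=1$, use all $L^2$ pairs. In block $(i,j)$, user $i$ sends $\bs x_1(W_{ij})$, and the relay decodes
\[
U_{ij}=\tau_1(W_{ij}).
\]
\item If $m=2$, use the $L(L-1)$ pairs with $i\ne j$. In block $(i,j)$, user $i$ sends $\bs x_1(W_{ij})$, user $j$ sends $\bs x_2(W_{jj})$, and the relay decodes
\[
U_{ij}=\tau_1(W_{ij})+\tau_2(W_{jj}).
\]
\end{itemize}
All other users are silent; the Appendix shows an example. Each user is active in a fraction $m/L$ of the blocks, so its power is at most $P$.

The list $U=(U_{ij})\in\mathbb Z^S$, together with any one row, determines the whole matrix. For $m=1$ this holds because $\tau_1$ is injective. For $m=2$, row $i$ contains $W_{ii}$ and reveals $\tau_2(W_{jj})=U_{ij}-\tau_1(W_{ij})$ for every $j\ne i$. This gives the diagonal, and then $\tau_1(W_{kj})=U_{kj}-\tau_2(W_{jj})$ gives every other entry.

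\emph{Downlink:} Fix $r_0$ with $(L-1)R<r_0<\frac12\log(1+P_0)$. Take an independent code from Lemma~\ref{lem:sum} with one sender, power $P_0$, length $Sn$, and $J=\lceil2^{Snr_0}\rceil$ messages. Denote its error bound by $\epsilon'_n$. Independently of both codes, assign to each element of $\mathbb Z^S$ an independent uniform \emph{bin} in $[J]$. The relay uses the downlink code to send the bin of the list that it decoded.

\emph{Decoding at the Users:} User $i$ decodes the bin. Among the $M^{L(L-1)}$ matrices that agree with its own row, it looks for a unique one whose list lies in that bin.

Fix the true matrix. Every wrong candidate has a list different from $U$, and so shares the bin of $U$ with probability $1/J$. The bin sent is independent of the downlink code and noise. By the union bound, the probability that some user errs is at most
\begin{equation}\label{eq:total}
S\epsilon_n+L\epsilon'_n+L\,M^{L(L-1)}/J .
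\end{equation}
This tends to zero, since $M^{L(L-1)}=O(2^{Sn(L-1)R})$ and $r_0>(L-1)R$.

The relay must run one frame behind the users, so we send $f$ matrices in $f+1$ frames. For any fixed messages, the error probability is at most $f$ times~\eqref{eq:total}. Some realization of the codes and bins therefore meets this bound on average over the messages, and every realization meets the power constraints. Letting $n\to\infty$, and idling in any leftover channel uses, shows that every rate below $Rf/(f+1)$ is achievable. Now let $f\to\infty$ and $R\to R^{(m)}$.
\end{IEEEproof}

\section{The Equal-Rate Capacity}\label{sec:capacity}

We can now prove the main theorem \cite[Theorem~2]{okj}.

\begin{theorem}\label{thm:main}
If an AWGN MWRC satisfies~\eqref{eq:condition}, then
\begin{equation}
C=\frac{1}{2(L-1)}\log(1+P_0).
\end{equation}
\end{theorem}

\begin{IEEEproof}
By~\eqref{eq:lower}, $R^{(1)}=\RUB$ if $1+P_0\le(1+LP)^{\frac{L-1}{L}}$, and $R^{(2)}=\RUB$ if $1+P_0\le(1+LP)/2$. Condition~\eqref{eq:condition} says that one of these holds. Apply Lemma~\ref{lem:upper} and Theorem~\ref{thm:lower}.
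\end{IEEEproof}

\begin{remark}
In our codes the users' transmissions ignore their received signals. The theorem therefore holds also in the restricted model of~\cite{gunduz}, as observed for equal powers in~\cite{okj}.
\end{remark}

\subsection{Equal Power at All Nodes}

The following is \cite[Theorem~3]{okj}.

\begin{theorem}\label{thm:equal}
Let $P_0=P$.
\begin{enumerate}
\item If $L\ge3$, then $C=\frac{1}{2(L-1)}\log(1+P)$. The capacity equals $R^{(1)}$ when $P\le1$, and $R^{(2)}$ when $P\ge1$.
\item If $L=2$, then $C-R^{(2)}\le\min\big\{\frac12,\frac{1}{2(2P+1)\ln2}\big\}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $L\ge3$. If $P\ge1$, then $(1+LP)/2\ge1+P$. If $P\le1$, then
\[
(1+LP)^{\frac{L-1}{L}}\ge(1+3P)^{2/3}\ge1+P,
\]
because $(1+3P)^2-(1+P)^3=P(3+6P-P^2)>0$. These are the two cases in the proof of Theorem~\ref{thm:main}.

For $L=2$, we have $\RUB-R^{(2)}=\frac12\log\big(1+\frac{1}{2P+1}\big)$. This is at most $\frac12$, and the other bound follows from $\ln(1+x)\le x$.
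\end{IEEEproof}

\subsection{Relay Power Proportional to $L$}

\begin{theorem}\label{thm:scaling}
If $P_0=LP$, then $C-R^{(2)}\le\frac{1}{2(L-1)}$ for all $P$.
\end{theorem}

\begin{IEEEproof}
In this case~\eqref{eq:lower} gives $R^{(2)}=\RUB-\frac{1}{2(L-1)}$.
\end{IEEEproof}

Since $\ln2<1$, this implies the gap $\frac{1}{2(L-1)\ln2}$ stated in \cite[Theorem~5]{okj}. The other comparisons in~\cite{okj}, which measure how far complete-decode-forward and compress-forward fall short, play no part in the capacity theorem, and we do not repeat them.

\section{Conclusions}\label{sec:conclusion}

We have proved the equal-rate capacity theorem of~\cite{okj}, over its whole range of powers, from one random code. Indexing the codewords by return times enforces the power constraint and leaves each codeword independent of the step that generates the code. This independence replaces the theory of good nested lattices. Random binning at the relay removes the need to reduce the decoded sums modulo a coarse lattice, and the same code with one sender covers the remaining links.

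\appendix[The Uplink Schedule for Three Users]

The table shows which entry each user encodes in each block when $L=3$ and $m=2$. Diagonal entries are sent with $\bs x_2$ and the others with $\bs x_1$. Each user is active in four of the six blocks, at power at most $3P/2$.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Block & $(2,1)$ & $(3,1)$ & $(1,2)$ & $(3,2)$ & $(1,3)$ & $(2,3)$\\
\hline\hline
User 1 & $W_{11}$ & $W_{11}$ & $W_{12}$ & -- & $W_{13}$ & --\\
User 2 & $W_{21}$ & -- & $W_{22}$ & $W_{22}$ & -- & $W_{23}$\\
User 3 & -- & $W_{31}$ & -- & $W_{32}$ & $W_{33}$ & $W_{33}$\\
\hline
\end{tabular}
\end{center}

\end{document}
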